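\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\FH}{\mathcal{F}_H}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathbf{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Restriction estimates on metric cones: a short proof]
{A short proof of the linear restriction estimates for the
Schr\"odinger equation on metric cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J.~Zhang's restriction theorem for the
operator $-\Delta_g+V(\theta)/r^2$ on a metric cone, with the same
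exponents and the same loss of angular regularity. Every Bessel
function, whatever its order, is written as one sinusoid plus a
remainder. The sinusoids produce a single extension operator for the
plane parabola, and the remainders are estimated by Plancherel's
theorem and the Cauchy--Schwarz inequality. We also treat radial data
with infinitely many angular modes, a case that the original argument
does not address.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{120mm}
{\small {\bf Key Words:} Restriction estimate, Metric cone, Hankel transform}\\
{\small {\bf AMS Classification:} 42B37, 35Q40, 33C10.}
\end{minipage}
\end{center}

\section{Introduction and Statement of Main Result}

Let $(\Sigma,h)$ be a compact Riemannian manifold of dimension
$n-1\geq1$, and give $M=(0,\infty)_r\times\Sigma$ the conic metric
$g=\mathrm{d}r^2+r^2h$. Fix a smooth real function $V$ on $\Sigma$ such
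that $-\widetilde\Delta_h:=-\Delta_h+V\geq0$, and let $H$ be the
Friedrichs extension of $-\Delta_g+V(\theta)/r^2$. Dirichlet conditions
are imposed if $\Sigma$ has a boundary. This note concerns space-time
estimates for the solution $u=e^{itH}u_0$ of
\begin{equation}\label{eq}
i\partial_tu+Hu=0,\qquad u|_{t=0}=u_0 .
\end{equation}

For the Laplacian on $\R^n$, bounding $u$ in $L^q$ by $\widehat{u_0}$ in
$L^p$ is the restriction problem for the paraboloid. The case $n=1$ was
solved by Fefferman and Stein \cite{Fef} and Zygmund \cite{Zyg}. Shao
\cite{Shao} obtained the conjectured range in all dimensions for radial
data. Estimates with an $L^2$ norm or extra regularity in the angular
variable are due to Miao, Zhang and Zheng \cite{MZZ,MZZ1} and to
C\'ordoba and Latorre \cite{CL}.

On metric cones, whose functional calculus goes back to Cheeger and
Taylor \cite{CT}, Zhang \cite{Z} proved Theorem \ref{thm} below. Later
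restriction estimates on cones appear in \cite{GZZ,CGX}. For $p=2$,
Zhang and Zheng \cite{ZZ} proved Strichartz estimates with no angular
loss.

The difficulty in the theorem is to handle Bessel functions $J_\nu(r)$
of all orders at once. The proof in \cite{Z} separates the regions
$r\ll\nu$, $\nu\lesssim r\lesssim\nu^2$ and $\nu^2\ll r$. It uses bounds
near the turning point $r=\nu$, stationary phase in two variables, the
complete asymptotic series of $J_\nu$, and a Whitney decomposition. The
Euclidean refinement \cite{MZZ1} also has three regions, and works with
an order-dependent phase.

We use none of these tools. For every $\nu$ we write
\[
x^{1/2}J_\nu(x)=\im(z_\nu e^{ix})+E_\nu(x),\qquad |z_\nu|\lesssim1,
\]
even where the first term is a poor approximation. Its phase does not
depend on $\nu$, so all the angular modes together form one
vector-valued solution of the free equation on the line. The remainder
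enters only through its root mean square on $[R,4R]$, which is
$O(\min\{1,(1+\nu)^2/R\})$. This bound gives the loss of angular
regularity in \cite{Z} directly.

Several ingredients are borrowed. The separation of variables, the
dyadic summation, the interpolation exponents and the scale $r\sim\nu^2$
are as in \cite{Z}. For one fixed order, the splitting into a sinusoid
and a remainder is used by Shao \cite{Shao}. It is also used in the
short proof of the axially symmetric restriction theorem for the sphere
by Kinoshita, Lee, Oliveira e Silva and Shiraki \cite[Appendix A]{KLOS},
which is the closest argument we know. Step 2 of Section 3 is the
classical argument of \cite{Fef,Zyg}. Our contribution is the
observation that this fixed-order scheme works for all orders together
once the remainder is measured in $L^2$.

To state the result, let $\{\varphi_j\}$ be a real orthonormal basis of
$L^2(\Sigma)$ with $-\widetilde\Delta_h\varphi_j=\lambda_j\varphi_j$,
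and put $\nu_j=(\lambda_j+(n-2)^2/4)^{1/2}$. The Hankel transform of
order $\nu$, and the distorted Fourier transform of
$u_0=\sum_ja_j(r)\varphi_j(\theta)$, are
\begin{equation}\label{FH}
\begin{gathered}
\Hk_\nu f(\rho)=\int_0^\infty(r\rho)^{-\frac{n-2}2}J_\nu(r\rho)f(r)r^{n-1}\dd r,\\
\FH u_0(\rho,\omega)=\sum_j b_j(\rho)\varphi_j(\omega),\qquad b_j=\Hk_{\nu_j}a_j .
\end{gathered}
\end{equation}

\begin{theorem}[Zhang \cite{Z}]\label{thm}
Let $n\geq2$, let $u$ solve \eqref{eq}, and assume
\begin{equation}\label{pq}
p\geq1,\qquad q=\frac{p'(n+2)}n>\frac{2(n+1)}n .
\end{equation}
The following hold with $C=C(p,n,M,V)$.

$1)$ For radial Schwartz data $u_0=f(r)$,
\begin{equation}\label{rad}
\|u\|_{L^q(\R\times M)}\leq C\|\FH u_0\|_{L^p(M)} .
\end{equation}

$2)$ For $p\geq2$ and arbitrary Schwartz data,
\begin{equation}\label{gen}
\|u\|_{L^q(\R\times M)}\leq
C\big\|\FH\big((1-\widetilde\Delta_h)^su_0\big)\big\|_{L^p(M)},
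\quad s=\frac{(q-2)(n-1)}{4q}+\frac1{qn}.
\end{equation}
\end{theorem}

{\bf Remarks:}

i) As in \cite[Remark 3.2]{Z}, Schwartz data lie in $L^2(M)$ and have
angular coefficients that decay faster than any power of $\nu_j$. We use
nothing else about them. If $\Sigma$ has a boundary, this decay includes
the Dirichlet condition. Radial functions that violate that condition
are not considered here.

ii) The proof of \eqref{rad} in \cite{Z} takes radial data to have
finitely many angular modes. This is true when $\Sigma$ is closed and
$V$ is constant, but not in general. For $\Sigma=\mathbb S^1$ and
$V=2+\cos\theta$, for example, $\widetilde\Delta_h^k1$ is a
trigonometric polynomial of degree exactly $k$, so $1$ is not a finite
sum of eigenfunctions. Lemma \ref{trans} is needed only for this
additional case.

\medskip

We write $A\lesssim B$ for $A\leq CB$, where $C$ may depend on $p,n,M,V$
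but never on the order $\nu$, the scales $R,N$ or the data. We write
$A\sim B$ if also $B\lesssim A$. A subscript $\mu$ indicates the measure
$r^{n-1}\mathrm dr$ on $\R_+$, and $L^q_{t,\mu}$ refers to
$\mathrm dt\,r^{n-1}\mathrm dr$ on $\R\times\R_+$. Other norms are
unweighted. Note that \eqref{pq} implies $p<2(n+1)/n<q$.

Section 2 contains the Bessel estimates and the formula for the
solution. Section 3 proves one localized estimate, from which Theorem
\ref{thm} is deduced in Section 4.

\section{Preliminary}

\subsection{The angular expansion}
We have $\nu_j\geq(n-2)/2$, $\nu_j\to\infty$ and
$1+\lambda_j\sim(1+\nu_j)^2$. For $2\leq q<\infty$, Sobolev embedding on
$\Sigma$ reads
\begin{equation}\label{sob}
\Big\|\sum_jc_j\varphi_j\Big\|_{L^q(\Sigma)}\lesssim
\big\|\big((1+\nu_j)^\sigma c_j\big)_j\big\|_{\ell^2},
\qquad \sigma=(n-1)\Big(\frac12-\frac1q\Big).
\end{equation}
By Sobolev embedding and Weyl's law,
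\begin{equation}\label{weyl}
\sum_j(1+\nu_j)^{-L}\|\varphi_j\|_{L^\infty(\Sigma)}<\infty
\quad\text{for large }L .
\end{equation}

\subsection{Bessel functions}
We need the following textbook facts, valid for $\nu\geq0$ and $x,X>0$:
\begin{gather}
|J_\nu(x)|\leq\min\Big\{1,\frac{(x/2)^\nu}{\Gamma(\nu+1)}\Big\},\label{triv}\\
\int_0^\infty e^{-x^2/X^2}J_\nu(x)^2x\dd x
=\frac{X^2}2e^{-X^2/2}I_\nu\Big(\frac{X^2}2\Big),\label{weber}\\
I_\nu(x)\leq I_0(x)=\frac1\pi\int_0^\pi e^{x\cos\phi}\dd\phi
\lesssim x^{-1/2}e^x.\label{I}
\end{gather}
See \cite[10.14.1, 10.14.4]{DLMF} for \eqref{triv},
\cite[\S13.31]{Wat} for Weber's integral \eqref{weber}, and
\cite[\S10.37, 10.32.1]{DLMF} for \eqref{I}.

\begin{lemma}\label{bessel}
Let $\nu\geq(n-2)/2$ and $y_\nu(x)=x^{1/2}J_\nu(x)$. Then
\begin{equation}\label{small}
|y_\nu(x)|\lesssim x^{\frac{n-1}2}.
\end{equation}
Moreover $y_\nu(x)=\im(z_\nu e^{ix})+E_\nu(x)$, where $z_\nu\in\C$,
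$|z_\nu|\lesssim1$, and
\begin{equation}\label{rem}
\|E_\nu\|_{L^2(R,4R)}\lesssim R^{\frac12}
\min\Big\{1,\frac{(1+\nu)^2}R\Big\},\qquad R>0 .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{small}, use the first bound in \eqref{triv} when $x\geq1$ and
the second when $x\leq1$. Next, \eqref{weber} and \eqref{I} give
\begin{equation}\label{mean}
\int_0^Xy_\nu(x)^2\dd x\lesssim X .
\end{equation}
Bessel's equation is $y_\nu''+y_\nu=(\nu^2-\frac14)x^{-2}y_\nu$. Hence
$w=e^{-ix}(y_\nu'+iy_\nu)$ satisfies
\[
y_\nu=\im(we^{ix}),\qquad w'=(\nu^2-\tfrac14)x^{-2}e^{-ix}y_\nu .
\]
By \eqref{mean} and Cauchy--Schwarz on dyadic intervals,
$\int_X^\infty x^{-2}|y_\nu|\dd x\lesssim X^{-1}$. So $w$ has a limit
$z_\nu$ at infinity, and
\[
|E_\nu(x)|\leq|w(x)-z_\nu|\lesssim(1+\nu)^2/x .
\]
This gives the second bound in \eqref{rem}. It also shows that
$X^{-1}\int_0^Xy_\nu^2\to|z_\nu|^2/2$, so $|z_\nu|\lesssim1$ by
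\eqref{mean}. The first bound in \eqref{rem} now follows from
\eqref{mean}.
\end{proof}

The pointwise bound on $E_\nu$ is known with explicit constants; see
Krasikov \cite{Kra}.

\subsection{A formula for the solution}
The transform $\Hk_\nu$ is a unitary involution of $L^2_\mu$. On the
$j$th angular mode, $\Hk_{\nu_j}$ conjugates $H$ to multiplication by
$\rho^2$; see \cite{CT}. With $b_j$ as in \eqref{FH}, we therefore have
\begin{equation}\label{sol}
u=\sum_j\varphi_j(\theta)\,T_{\nu_j}b_j(t,r),\qquad
T_\nu b(t,r):=\Hk_\nu\big[e^{it\rho^2}b\big](r).
\end{equation}
For a sequence of functions $b=(b_j)$ we write
\[
\T b=(T_{\nu_j}b_j)_j,\qquad
\Lambda b=\big((1+\nu_j)^{\frac2{qn}}b_j\big)_j .
\]

\section{A localized estimate for Hankel transforms}

Put $I=[1,2]$ and $Q_R=\R\times[R,2R]$.

\begin{proposition}\label{local}
Assume \eqref{pq} and $p\geq2$, and set
$\epsilon=(n-1)\big(\frac12-\frac{n+1}{nq}\big)>0$. If every $b_j$ is
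supported in $I$, then for all $R>0$
\begin{equation}\label{loc}
\|\T b\|_{L^q_{t,\mu}(Q_R;\ell^2)}\lesssim
\min\{R^{\frac nq},R^{-\epsilon}\}\,\|\Lambda b\|_{L^p_\mu(\ell^2)} .
\end{equation}
\end{proposition}

\begin{proof}
For a function $k$ on $\R_+$ define
\[
S_kv(t,r)=\int_Ie^{it\rho^2}k(r\rho)v(\rho)\dd\rho .
\]
With $v_j=\rho^{(n-1)/2}b_j$ and $y_j=y_{\nu_j}$, we have
$T_{\nu_j}b_j=r^{-(n-1)/2}S_{y_j}v_j$. Thus
\begin{equation}\label{red}
\|\T b\|_{L^q_{t,\mu}(Q_R;\ell^2)}\sim
R^{(n-1)(\frac1q-\frac12)}\big\|(S_{y_j}v_j)_j\big\|_{L^q(Q_R;\ell^2)},
\end{equation}
and $\|\Lambda v\|_{L^p(I;\ell^2)}\sim\|\Lambda b\|_{L^p_\mu(\ell^2)}$.

\medskip
{\bf Step 1. Arbitrary kernels.}
Plancherel's theorem in $t$ gives
\begin{equation}\label{planch}
\int_\R|S_kv(t,r)|^2\dd t=\pi\int_I|k(r\rho)v(\rho)|^2\frac{\mathrm d\rho}\rho .
\end{equation}
Integrate this over $r\in[R,2R]$ to get the first inequality below, and
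use Cauchy--Schwarz in $\rho$ to get the second:
\begin{align*}
\|S_kv\|_{L^2(Q_R)}&\lesssim\|k\|_{L^2(R,4R)}\|v\|_{L^2(I)},\\
\|S_kv\|_{L^\infty(Q_R)}&\leq R^{-\frac12}\|k\|_{L^2(R,4R)}\|v\|_{L^2(I)} .
\end{align*}
By H\"older's inequality, the $L^q(Q_R)$ norm obeys the same bound with
the factor $R^{1/q-1/2}$. We square and sum over a sequence of kernels,
using Minkowski's inequality ($q\geq2$) on the left and
$L^p(I)\subset L^2(I)$ on the right:
\begin{equation}\label{crude}
\big\|(S_{k_j}v_j)_j\big\|_{L^q(Q_R;\ell^2)}\lesssim
R^{\frac1q-\frac12}\big\|\big(\|k_j\|_{L^2(R,4R)}\,v_j\big)_j\big\|_{L^p(I;\ell^2)} .
\end{equation}

\medskip
{\bf Step 2. The kernel $e^{ix}$.}
For $v:I\to\ell^2$ let
$\E v(t,r)=\int_Ie^{i(t\rho^2+r\rho)}v(\rho)\dd\rho$. We claim that
\begin{equation}\label{main}
\|\E v\|_{L^q(\R\times[-2R,2R];\ell^2)}\lesssim
R^{\frac{n-1}{nq}}\|v\|_{L^p(I;\ell^2)} .
\end{equation}
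Put $q_1=nq-2(n-1)$, so that $4<q_1<\infty$ by \eqref{pq} and $p\geq2$.
Define $p_1$ by $q_1=3p_1'$, and let $m=(q_1/2)'\in(1,2)$. Writing
$|\cdot|$ for the $\ell^2$ norm, we have
\[
|\E v(t,r)|^2=\iint_{I^2}e^{it(\rho_1^2-\rho_2^2)+ir(\rho_1-\rho_2)}
\langle v(\rho_1),v(\rho_2)\rangle\dd\rho_1\dd\rho_2 .
\]
Off the diagonal, the map
$(\rho_1,\rho_2)\mapsto(\rho_1^2-\rho_2^2,\rho_1-\rho_2)$ is injective
and has Jacobian $2|\rho_1-\rho_2|$. Apply the Hausdorff--Young
inequality in the new variables, change back, and apply the
Hardy--Littlewood--Sobolev inequality:
\[
\|\E v\|_{L^{q_1}(\R^2;\ell^2)}^{2m}\lesssim
\iint_{I^2}\frac{|v(\rho_1)|^m|v(\rho_2)|^m}{|\rho_1-\rho_2|^{m-1}}
\dd\rho_1\dd\rho_2
\lesssim\big\||v|^m\big\|_{L^{2/(3-m)}(I)}^2 .
\]
Since $2m/(3-m)=p_1$, this says that $\E$ is bounded from
$L^{p_1}(I;\ell^2)$ to $L^{q_1}(\R^2;\ell^2)$. By Plancherel's theorem
as in \eqref{planch}, $\E$ also maps $L^2(I;\ell^2)$ to
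$L^2(\R\times[-2R,2R];\ell^2)$ with norm $O(R^{1/2})$. For
$\vartheta=q_1/(nq)\in(0,1)$ we have
\[
\frac{1-\vartheta}2=\frac{n-1}{nq},\qquad
\frac{1-\vartheta}2+\frac\vartheta{q_1}=\frac1q,\qquad
\frac{1-\vartheta}2+\frac\vartheta{p_1'}=\frac{n+2}{nq}=\frac1{p'} .
\]
The Riesz--Thorin theorem for $\ell^2$-valued functions
\cite[Theorem 5.1.2]{BL} now gives \eqref{main}.

\medskip
{\bf Step 3. The Bessel kernels.}
If $R\leq1$, then $\|y_j\|_{L^2(R,4R)}\lesssim R^{n/2}$ by
\eqref{small}. So \eqref{red} and \eqref{crude} give \eqref{loc} with
the factor $R^{n/q}$.

If $R\geq1$, use Lemma \ref{bessel}, with $z_j=z_{\nu_j}$ and
$E_j=E_{\nu_j}$, to write
\[
(S_{y_j}v_j)_j=\frac1{2i}\E\big[(z_jv_j)_j\big](t,r)
-\frac1{2i}\E\big[(\bar z_jv_j)_j\big](t,-r)+(S_{E_j}v_j)_j .
\]
The first two terms are controlled by \eqref{main}, because
$|z_j|\lesssim1$. For the third, \eqref{rem} and the inequality
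$\min\{1,x\}\leq x^{1/(qn)}$ give
\begin{equation}\label{loss}
R^{\frac1q-\frac12}\|E_j\|_{L^2(R,4R)}\lesssim
R^{\frac1q-\frac1{qn}}(1+\nu_j)^{\frac2{qn}}
=R^{\frac{n-1}{nq}}(1+\nu_j)^{\frac2{qn}},
\end{equation}
and we apply \eqref{crude}. All three terms therefore have
$L^q(Q_R;\ell^2)$ norm
$O\big(R^{(n-1)/(nq)}\|\Lambda v\|_{L^p(I;\ell^2)}\big)$. Since
$(n-1)(\frac1q-\frac12)+\frac{n-1}{nq}=-\epsilon$, \eqref{red} gives
\eqref{loc}.
\end{proof}

\begin{remark}
The angular weight $\Lambda$ arises only in \eqref{loss}. Using
$\min\{1,x\}\leq x^\gamma$ there still gives a negative power of $R$,
provided $0\leq\gamma\leq1$ and $\gamma>\frac nq-\frac{n-1}2$. Any such
$\gamma$ may therefore replace the term $\frac1{qn}$ in \eqref{gen}.
\end{remark}

\section{Proof of Theorem \ref{thm}}

\subsection{General data}
Let $p\geq2$. For $N\in2^\Z$ put $b^N=b\,\mathbf 1_{[N,2N)}$ and
$B_N=\|\Lambda b^N\|_{L^p_\mu(\ell^2)}$. We have
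\[
\T b^N(t,r)=N^n\,\T[b^N(N\,\cdot)](N^2t,Nr),\qquad
n-\frac{n+2}q-\frac np=0 .
\]
Hence Proposition \ref{local} rescales to
\[
\|\T b^N\|_{L^q_{t,\mu}(Q_R;\ell^2)}\lesssim W(RN)B_N,\qquad
W(x)=\min\{x^{\frac nq},x^{-\epsilon}\}.
\]
The function $W$ is summable on $2^\Z$. By Young's convolution
inequality on this group, and since $p<q$,
\begin{equation}\label{global}
\begin{split}
\|\T b\|_{L^q_{t,\mu}(\ell^2)}
&\lesssim\Big(\sum_{R\in2^\Z}\Big(\sum_NW(RN)B_N\Big)^q\Big)^{\frac1q}\\
&\lesssim\Big(\sum_NB_N^p\Big)^{\frac1p}=\|\Lambda b\|_{L^p_\mu(\ell^2)} .
\end{split}
\end{equation}
Now apply \eqref{sob} to \eqref{sol}, and then apply \eqref{global} to
the sequence $((1+\nu_j)^\sigma b_j)_j$. Since $\sigma+\frac2{qn}=2s$,
\[
\|u\|_{L^q(\R\times M)}\lesssim
\big\|\big((1+\nu_j)^{2s}b_j\big)_j\big\|_{L^p_\mu(\ell^2)}
\sim\big\|\FH\big((1-\widetilde\Delta_h)^su_0\big)\big\|_{L^p_\mu(L^2(\Sigma))} .
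\]
As $L^p(\Sigma)\subset L^2(\Sigma)$, this proves \eqref{gen}.

\subsection{Radial data}
For every pair $(p,q)$ in \eqref{pq},
\begin{equation}\label{single}
\|T_{\nu_j}b\|_{L^q_{t,\mu}}\lesssim(1+\nu_j)^{\frac2{qn}}\|b\|_{L^p_\mu}.
\end{equation}
Indeed, for $p\geq2$ this is \eqref{global} with one nonzero entry. For
$(p,q)=(1,\infty)$ it holds because the kernel of $T_{\nu_j}$ is bounded,
by \eqref{small}. The Riesz--Thorin theorem gives the range $1<p<2$.

Let $u_0=f(r)$ and $c_j=\int_\Sigma\varphi_j$, so that
$b_j=c_j\Hk_{\nu_j}f$. Since
$b_j(\rho)=\int_\Sigma\FH u_0(\rho,\cdot)\varphi_j$, H\"older's
inequality gives
\begin{equation}\label{coef}
\|b_j\|_{L^p_\mu}\leq\|\varphi_j\|_{L^{p'}(\Sigma)}\|\FH u_0\|_{L^p(M)} .
\end{equation}
On the other hand, \eqref{sol} and \eqref{single} give
\begin{equation}\label{series}
\|u\|_{L^q(\R\times M)}\lesssim
\sum_j\|\varphi_j\|_{L^\infty(\Sigma)}(1+\nu_j)^{\frac2{qn}}\|b_j\|_{L^p_\mu}.
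\end{equation}
If only finitely many $c_j$ are nonzero, which is the situation treated
in \cite{Z}, then \eqref{rad} follows at once.

\subsection{Radial data with infinitely many modes}
It remains to sum \eqref{series} in the case described in Remark ii).
For this we compare Hankel transforms of different orders. Such
transplantation theorems go back to Guy \cite{Guy}, and the use of
Mellin multipliers is standard; see \cite{PST}. We use two reference
orders instead of one. This cancels the singular part of the multiplier
and lets us include $p=1$.

\begin{lemma}\label{trans}
Let $\mathcal N\subset\R$ have a least element $\alpha>(n-2)/2$. There
are $\beta\in\mathcal N$ and constants $C,L$ such that, for all
$\nu\in\mathcal N$, $f\in L^2_\mu$ and $1\leq p\leq\infty$,
\[
\|\Hk_\nu f\|_{L^p_\mu}\leq
C(1+\nu)^L\big(\|\Hk_\alpha f\|_{L^p_\mu}+\|\Hk_\beta f\|_{L^p_\mu}\big).
\]
\end{lemma}

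\begin{proof}
Constants in this proof may depend on $\mathcal N$. Choose
$\beta\in\mathcal N$ with $\beta-\alpha\notin2\Z$ if there is one, and
take $\beta=\alpha$ otherwise. In both cases there are bounded real
numbers $A_\nu,B_\nu$ with
\begin{equation}\label{AB}
e^{\pm i\pi(\nu-\alpha)/2}=A_\nu+B_\nu e^{\pm i\pi(\beta-\alpha)/2},
\qquad\nu\in\mathcal N .
\end{equation}

The Mellin transform
$\widetilde f(w)=\int_0^\infty f(r)r^{n/2+w-1}\dd r$ is a constant
multiple of a unitary map from $L^2_\mu$ onto $L^2(i\R)$. The formula
for $\int_0^\infty x^wJ_\nu(x)\dd x$ in \cite[10.22.43]{DLMF} gives, on
$i\R$,
\[
\widetilde{\Hk_\nu f}(w)=G_\nu(w)\widetilde f(-w),\qquad
G_\nu(w)=2^w\,\frac{\Gamma(\frac{\nu+1+w}2)}{\Gamma(\frac{\nu+1-w}2)} .
\]
Fix $\delta$ with $n/2<\delta<\alpha+1$. The quotient
$m_\nu=G_\nu/G_\alpha$ is holomorphic near the strip
$|\re w|\leq\delta$. For $w$ in this strip, $\tau=\im w$ and
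$\eta\geq\alpha$, the numbers $\eta+1\pm w$ have real part at least
$\alpha+1-\delta>0$ and modulus comparable to $1+\eta+|\tau|$.
Stirling's formula $\Gamma'(z)/\Gamma(z)=\log z+O(1/|z|)$ therefore
gives
\[
\partial_\eta\log G_\eta(w)=
\frac12\log\frac{\eta+1+w}{\eta+1-w}+O\Big(\frac1{1+\eta+|\tau|}\Big).
\]
The right side has real part $O(1/(1+\eta))$. For $\pm\tau\geq0$ it
equals $\pm i\pi/2+O((1+\eta)/(1+|\tau|))$. Integrate these two
statements over $\alpha\leq\eta\leq\nu$. The first gives
$|m_\nu|\leq(1+\nu)^{L_0}$ for some $L_0$. With $L=L_0+2$, the second
then gives
\[
\big|m_\nu(w)-e^{\pm i\pi(\nu-\alpha)/2}\big|\lesssim
\frac{(1+\nu)^L}{1+|\tau|},\qquad\pm\tau\geq0 .
\]

By \eqref{AB}, the holomorphic function $D=m_\nu-A_\nu-B_\nu m_\beta$ is
$O((1+\nu)^L/(1+|\tau|))$ in the strip. Write
$D(w)=\int_0^\infty\kappa(x)x^{w-1}\dd x$ on $i\R$. Shifting the contour
to $\re w=\pm\delta$ and using Plancherel's theorem, we obtain
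$\|x^{\pm\delta}\kappa\|_{L^2(\mathrm dx/x)}\lesssim(1+\nu)^L$. Since
$\delta>n/2$, Cauchy--Schwarz yields
\begin{equation}\label{kappa}
\int_0^\infty|\kappa(x)|\big(x^{\frac n2}+x^{-\frac n2}\big)
\frac{\mathrm dx}x\lesssim(1+\nu)^L .
\end{equation}
Comparing Mellin transforms, we find that in $L^2_\mu$
\[
\Hk_\nu f=A_\nu\Hk_\alpha f+B_\nu\Hk_\beta f+
\int_0^\infty\kappa(x)\,x^{-\frac n2}(\Hk_\alpha f)(\cdot/x)\frac{\mathrm dx}x .
\]
The dilation $F\mapsto x^{-n/2}F(\cdot/x)$ has norm
$x^{n/p-n/2}\leq x^{n/2}+x^{-n/2}$ on $L^p_\mu$. Minkowski's inequality
and \eqref{kappa} complete the proof.
\end{proof}

Apply the lemma to $\mathcal N=\{\nu_j:c_j\neq0,\ \nu_j>(n-2)/2\}$, a
set that does not depend on $f$. Each of $\alpha$ and $\beta$ is the
order of a fixed mode with nonzero coefficient. So \eqref{coef} bounds
$\Hk_\alpha f$ and $\Hk_\beta f$ in $L^p_\mu$ by
$C\|\FH u_0\|_{L^p(M)}$, and hence
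\[
\|b_j\|_{L^p_\mu}\lesssim|c_j|(1+\nu_j)^L\|\FH u_0\|_{L^p(M)}
\qquad\text{whenever }\nu_j>\tfrac{n-2}2 .
\]
The finitely many remaining indices are covered by \eqref{coef}. By
Remark i), $c_j$ decays faster than any power of $\nu_j$. In view of
\eqref{weyl}, the series \eqref{series} is therefore
$O(\|\FH u_0\|_{L^p(M)})$. This proves \eqref{rad}, and with it Theorem
\ref{thm}. \qed

\end{document}
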